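# Exact Exponent and Breakdown of the Power-Law Transmission in 1D Nonlinear Disordered Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the disordered Kronig-Penney chain with a cubic on-site nonlinearity at fixed output. At a small distance $\epsilon$ from a band edge, we prove that the transmission decays exponentially up to an explicit length $L_c$ and then, for the appropriate sign of the nonlinearity, as $(L-L_c)^{-2}$. The exponent depends neither on the nonlinearity strength nor on the type of disorder, and we obtain the limiting distribution of the transmission in closed form. The power law ends at a distance of exact order $\epsilon^{-2}$ beyond $L_c$. At all energies with $\sin k\neq0$, and for any nonzero nonlinearity, the final decay is almost surely doubly exponential, $-\ln T\propto 3^L$.

Keywords: transmission, nonlinearity, disorder, band edge.

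## 1 Introduction

Stationary waves in media that are both disordered and nonlinear occur in superlattices, layered optical materials and Bose condensates. In a linear disordered chain the transmission $T$ falls exponentially with the length $L$. In a nonlinear chain one must specify whether the incident or the transmitted intensity is held fixed. We treat the second problem, which has a unique solution.

For continuous media, Devillard and Souillard [1] showed that $T$ tends to zero almost surely, but only polynomially. Doucot and Rammal [2] found by an averaging method a crossover from exponential to power-law decay, at a length logarithmic in the output (see also [3,4]). Mallick and Marcq [5] obtained, by formal averaging, the energy distribution of the corresponding anharmonic oscillator with parametric white noise.

For lattices the evidence has been numerical and conflicting. Molina and Tsironis [6] reported a power law $T\sim L^{-\gamma}$ with $\gamma$ independent of the nonlinearity, while Cota et al. [7] found a varying exponent. Senouci, Zekri, Bahlouli and Sen [8] observed the power law only near band edges. Their exponent was constant for random barriers and variable for potentials of both signs, and they concluded that it is not universal. The continuum theory cannot settle this question, because the lattice equation is a nonintegrable map with chaotic layers and diverging orbits [9]. The growth of diverging orbits of random polynomial maps is studied in [10].

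In this work we determine the decay for the model of [7,8]. We prove that the exponent is 2, and that the distribution of [5] governs the wave amplitude on the lattice at all lengths below a breakdown scale. We locate that scale up to constant factors and give the decay beyond it. The proofs adapt the two-step contraction of Kunz and Souillard [11], the $L^2$ and entropy estimates of Nash [12], and the mechanism of mixing by fast flows [13]. KAM theory [14] supplies the conserved quantity that the lattice otherwise lacks.

## 2 Model description

We consider
$$-\Psi''+\sum_{n=1}^L(\beta_n+\alpha|\Psi|^2)\,\delta(x-n)\Psi=k^2\Psi, \tag{1}$$
with $k>0$, $\sin k\ne0$, $\alpha\neq0$, and output $\Psi=e^{-ikx}$ for $x\le1$. The $\beta_n$ are independent and have a common compactly supported density of bounded variation, with mean $\bar\beta$ and variance $\sigma^2$. This includes the uniform "barrier" and "mixed" distributions of [8]. Equation (1) is equivalent to
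$$\Psi_{n+1}=\Big[2\cos k+\frac{\sin k}{k}(\beta_n+\alpha|\Psi_n|^2)\Big]\Psi_n-\Psi_{n-1}, \tag{2}$$
and the transmission is $T_L=4\sin^2k/|\Psi_L-e^{-ik}\Psi_{L+1}|^2$.

Write $k=m\pi+\kappa$, with $m$ the integer nearest to $k/\pi$, and put
$$\epsilon=\frac{\sin\kappa}{k},\quad s=\operatorname{sgn}(\epsilon\alpha),\quad \lambda=2-2\cos\kappa-\epsilon\bar\beta,\quad \omega_n=\beta_n-\bar\beta .$$
Then $u_n=(-1)^{mn}|\epsilon\alpha|^{1/2}\Psi_n$ satisfies
$$u_{n+1}-2u_n+u_{n-1}=(V_n+\epsilon\omega_n)u_n,\qquad V_n=s|u_n|^2-\lambda, \tag{3}$$
and
$$\frac1{T_L}=\frac{|u_L-e^{-i\kappa}u_{L+1}|^2}{4k^2|\epsilon|^3|\alpha|}. \tag{4}$$
The current $J=\operatorname{Im}\bar u_nu_{n+1}$ is conserved, and $|J|=k\epsilon^2|\alpha|\neq0$.

Setting $s=0$ in (3) gives the linear chain. Its localization length is defined by $1/\xi=\lim n^{-1}\mathbb E\ln\|\mathsf M_n\|$, where $\mathsf M_n$ is the product of $n$ transfer matrices. We introduce the deterministic crossover length and the random breakdown length
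$$L_c=\frac\xi2\max\Big(0,\ln\frac1{|\alpha|}\Big),\qquad L_*=\min\{n\ge1:\ |u_n|^2>B\},$$
where $B=6+2\sup|\beta|$.

By the *band-edge limit* we mean $k\to m\pi$ with $m\ge1$ fixed. Here $\alpha$ and $L$ may vary with $k$, and $\alpha$ stays bounded but may be arbitrarily small. In this limit $|\lambda|\le C|\epsilon|$ and $|J|\le C\epsilon^2$. We write $\Lambda=\ln(1/|\epsilon|)$. Positive constants $c,C$ may depend on the law of $\beta$, on $m$, on the bound for $|\alpha|$, and on other parameters declared fixed. The notation $x\ll y$ means $x/y\to0$, and $o_P$, $O_P$ denote estimates in probability.

## 3 Results

**Theorem 1.** *In the band-edge limit, let $\Lambda^2/|\epsilon|\ll L\ll\epsilon^{-2}$.*

*(a) If $\liminf L_c/L>1$, then $-\ln T_L=(2L/\xi)(1+o_P(1))$.*

*(b) If $\limsup L_c/L<1$ and $\epsilon\alpha<0$, then*
$$\frac{k^2|\alpha|}{2D^2\sigma^4|\epsilon|\,(L-L_c)^2}\,\frac1{T_L}\ \longrightarrow\ Z_{1/2}Z_{5/4}\quad\text{in law},\qquad D=\frac45\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}. \tag{5}$$
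*Here the $Z_\nu$ are independent, with densities $x^{\nu-1}e^{-x}/\Gamma(\nu)$.*

*(c) If $\limsup L_c/L<1$ and $\epsilon\alpha>0$, then $\mathbb P(L_*<L)\to1$.*

**Theorem 2.** *(a) For any fixed $k$ and $\alpha$ as in Section 2, $L_*$ has an exponentially decaying tail. There is a finite random $G\ge3\ln3$ such that, for all $L\ge L_*$,*
$$-\ln T_L=G\,3^{L-L_*}-\ln(k^2|\epsilon|^3|\alpha|)+O(1), \tag{6}$$
*with an absolute bound on the last term.*

*(b) In the band-edge limit with $\epsilon\alpha<0$ and $L_c=O(\epsilon^{-2})$, for every $t>0$,*
$$\limsup\mathbb P\big(L_*-L_c<t\epsilon^{-2}\big)\le Ct^{1/4},\qquad \limsup\mathbb P\big(L_*-L_c>t\epsilon^{-2}\big)\le Ce^{-ct}. \tag{7}$$

Thus the upper limit on $L$ in Theorem 1(b) is optimal. We first show that the disorder spreads the state over phase space. We then treat the linear stage, bound the spreading from the other side, and identify the limit law.

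### Spreading in phase space

Put $p_n=u_{n+1}-u_n$, $\rho_n=|u_n|^2$ and $\zeta_n=p_n/u_n=X_n+iJ/\rho_n$. The *state* at site $n$ is $(X_n,\rho_n)$, and its *amplitude* is $a_n=(2|p_n|^2+\rho_n^2)^{1/4}$. Equation (3) reads
$$\zeta_{n+1}=\frac{\zeta_n}{1+\zeta_n}+V_{n+1}+\epsilon\omega_{n+1}.$$
Let $F$ be this map with $\omega=0$. It is a real Möbius transformation followed by a $\rho$-dependent shift of $X$. It therefore preserves the area $dX\,d\rho$, which is $|J|$ times the hyperbolic area. The set $\{a\le R\}$ has area at most $CR^3$. If $n+1<L_*$, then $a_n\le R_*:=(8B+B^2)^{1/4}$.

Define $Uf=f\circ F^{-1}$, $S_yf(X,\rho)=f(X-y,\rho)$ and $Q=\mathbb E S_{\epsilon\omega}$. Let $A_w$ be the mean of $S_y$ over $|y|\le w$. If a sample is discarded as soon as its amplitude exceeds $R\le\infty$, densities evolve by
$$f_n=1_{\{a\le R\}}\,QUf_{n-1}.$$
Norms and scalar products are those of $L^2$ unless indicated otherwise.

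Two steps produce a density from any given state at site $i$. Indeed, $X_{i+1}$ has density at most $C/|\epsilon|$, and so has $X_{i+2}$ given $X_{i+1}$. Moreover $\rho_{i+2}=\rho_{i+1}(1+X_{i+1})^2+J^2/\rho_{i+1}$. Remove the event $|1+X_{i+1}|\le\eta$, whose probability is at most $C\eta/|\epsilon|$. The state at site $i+2$ then has a density $f_0$ with
$$\|f_0\|^2\le\sup f_0\le C/(\epsilon^2\eta\rho_{i+1}). \tag{8}$$

In the band-edge limit we use (8) with $\eta=\epsilon^2$ at the stopping time
$$\tau=\min\{i\ge0:\ |u_{i+1}|\ge\epsilon^2\}.$$
We call this the *standard start*. It has mass at least $1-C|\epsilon|$ and satisfies $\|f_0\|^2\le C\epsilon^{-8}$. The amplitude is at most $C|\epsilon|^{1/2}$ up to site $\tau+2$, and $f_n$ describes site $\tau+2+n$. All estimates will be uniform in the history up to $\tau$.

**Lemma 1.** *(a) For all parameters, $\|f_n\|\le Ce^{-c\epsilon^2n}\|f_0\|$.*

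*(b) In the band-edge limit, if $s=0$, or if $R=K|\epsilon|^{1/2}$ with $K$ fixed, then $\|f_n\|\le Ce^{-c|\epsilon|n}\|f_0\|$.*

*(c) For the standard start, if $C|\epsilon|^{1/2}\le R\le R_*$ and $n\ge n_0:=C\Lambda/|\epsilon|$, then*
$$R^3\|f_n\|^2\le C\big(1+R^2/(\epsilon^2n)\big)^{7/2}.$$

*Proof.* Let $d(f)=\|f\|^2-\|Qf\|^2$ and $\delta_n=\|f_{n-1}\|^2-\|f_n\|^2$. Since $\omega$ has a density, $1-|\mathbb Ee^{iy\omega}|^2\ge c\min(y^2,1)$. Plancherel's identity in $X$ gives
$$\|f-S_yf\|\le C(1+|y/\epsilon|)\,d(f)^{1/2}. \tag{9}$$
Now $\delta_n$ is the sum of $d(Uf_{n-1})$ and the squared norm of the discarded part. Hence
$$\|f_n-Uf_{n-1}\|\le C\delta_n^{1/2},\qquad \|f_n-A_wf_n\|\le C(1+w/|\epsilon|)\,\delta_n^{1/2}. \tag{10}$$

Consider a block of $2N$ steps with $N^2|\epsilon|\le1$. Put $\Delta=\|f_0\|^2-\|f_{2N}\|^2$ and $e_N=(\Delta/\epsilon^2N^3)^{1/2}$. Given up to three lags $i\le N$, we can choose $n\in[1,N]$ such that $\delta_n$ and these $\delta_{n+i}$ are all at most $4\Delta/N$. By (10), at these times
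$$\|f-A_wf\|\le Ce_N\quad(w\le400/N),\qquad \|f_{n+i}-U^if_n\|\le Ce_N. \tag{11}$$

Call a set *thin* if its sections at fixed $\rho$ have length at most $8/N$. For a thin set $\mathcal S$, Schur's test gives $\|1_{\mathcal S}A_{400/N}\|\le0.1$. So if $\mathcal S$ is thin, or if $F^i\mathcal S$ is thin for one of the chosen lags, then
$$\|1_{\mathcal S}f_n\|\le0.1\|f_0\|+Ce_N. \tag{12}$$
In each case below we show that $\|f_n\|\le0.6\|f_0\|+Ce_N$. Since $\|f_0\|-\|f_n\|\le\Delta^{1/2}\le e_N$, this implies
$$\|f_{2N}\|^2\le(1-c\epsilon^2N^3)\|f_0\|^2. \tag{13}$$

(a) Take $N=1$. The strip $|X|\le2$ is thin. Outside it $|1+\zeta|>1$, so $\zeta/(1+\zeta)$ lies within distance 1 of 1, and the image under $F$ is thin. Apply (12) to both sets and iterate (13).

(b) A noiseless orbit satisfies
$$u_j=u_0+jp_0+\sum_{0<l<j}(j-l)V_lu_l. \tag{14}$$
Suppose that $|V_j|\le1/(4N^2)$ for $1\le j\le N$ and that $|p_0|\ge4|u_0|/N$. Then (14) gives $\max_{j\le N}|u_j|\le\frac{10}7N|p_0|$, and therefore
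$$|u_N|\ge N|p_0|/2,\qquad |p_N|\le2|p_0|. \tag{15}$$
Thus the set $\mathcal G_N$ of states whose orbit obeys this bound on $V_j$ is covered by the strip $|X|\le4/N$ and its preimage under $F^N$. By (12),
$$\|1_{\mathcal G_N}f_n\|\le0.2\|f_0\|+Ce_N.$$

Assume $N^2|\lambda|\le1/8$. If $s=0$, then $\mathcal G_N$ is the whole space. In general, induction in (14) shows that $a_0\le1/(6N)$ implies $|u_j|\le2a_0$ for $j\le N$. Hence $\{a\le1/(6N)\}\subset\mathcal G_N$. Taking $N=\lfloor c|\epsilon|^{-1/2}\rfloor$ proves (b).

(c) Let $M=\lceil c_1/R\rceil$ with $c_1$ small, and let $\max(2M,1/R)\le N\le c|\epsilon|^{-1/2}$. Use the lags $M,2M,N$. Put
$$\rho_*=(M/240N^2)^2,\qquad \mathcal A=\{\rho\ge\rho_*,\ a\le R\},\qquad w=1/N.$$
A shift of $X$ by at most $w$ takes $\mathcal A$ into $\{a\le2R\}$. On this set, differentiating (14) at fixed $\rho$ gives
$$\partial_Xu_M=Mu_0(1+O(c_1^2)),\qquad |u_M\,\partial_X^2u_M|\le Cc_1^2M^2\rho .$$
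For $M=1$ the error terms are absent. It follows that
$$\partial_X^2\rho_M\ge M^2\rho. \tag{16}$$

Start in $\mathcal A$ and apply a uniform random shift in $[-w,w]$, then $F^M$, then a second independent shift. By (16), $\rho_M$ falls in a set $I$ with probability at most $CN(|I|/M^2\rho_*)^{1/2}$. To see this, separate the interval where $|\partial_X\rho_M|\le(|I|M^2\rho_*)^{1/2}$ from the two monotone branches. Given $\rho_M$, the final point lies in a set $\mathcal E$ with a probability $\phi(\rho_M)\le1$, where $\int\phi\le N|\mathcal E|$. Integrating over the level sets of $\phi$, we find that the total probability is at most $C(|\mathcal E|N^7/M^4)^{1/2}$. Schur's test now gives
$$\|1_{\mathcal E}A_wU^MA_w1_{\mathcal A}\|\le C(|\mathcal E|N^7/M^4)^{1/4}. \tag{17}$$

Choose $\mathcal E=\{f_{n+M}>\|f_0\|^2/100\}$. The mass is at most one, so $|\mathcal E|\le100/\|f_0\|^2$ and $\|1_{\mathcal E^c}f_{n+M}\|\le0.1\|f_0\|$. Suppose that
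$$R^3\|f_0\|^2\ge C(NR)^7. \tag{18}$$
Then (17) is at most $0.1$. By (11), $f_n$ is within $Ce_N$ of $A_wU^{-M}A_wf_{n+M}$. The adjoint of (17) therefore gives
$$\|1_{\mathcal A}f_n\|\le0.2\|f_0\|+Ce_N,$$
and the same argument applies to $f_{n+M}$.

It remains to treat states with $\rho<\rho_*$ and $1/(6N)<a\le R$. These have $|p|\ge1/(60N^2)\ge4|u|/M$. The first inequality of (15), with $M$ in place of $N$, gives $\rho_M\ge\rho_*$; for $M=1$ this is the triangle inequality. By (11) these states contribute at most $\|1_{\mathcal A}f_{n+M}\|+Ce_N$. Adding the contributions of these states, of $\mathcal A$ and of $\mathcal G_N$ proves (13) under condition (18).

Let $Y=R^3\|f\|^2$ exceed a large constant, and take $N$ of order $\min(Y^{1/7}/R,|\epsilon|^{-1/2})$. By (13), $Y$ is halved within $C(R^2\epsilon^{-2}Y^{-2/7}+|\epsilon|^{-1})$ steps. At most $C\Lambda$ halvings are needed from the standard start. Summing their durations gives (c). ∎

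*Proof of Theorem 2(a).* Apply (8) at $i=0$ with $\eta=e^{-c\epsilon^2n}$. Lemma 1(a) and the Cauchy-Schwarz inequality show that $\mathbb P(a_n\le R_*)$ decays exponentially in $n$. Hence so does the tail of $L_*$.

If $|u_n|^2>B$ and $|u_n|\ge|u_{n-1}|$, then (3) gives
$$3|u_n|\le\tfrac12|u_n|^3\le|u_{n+1}|\le\tfrac32|u_n|^3 .$$
The hypothesis holds at $n=L_*$, and then at all later sites. Thus $\big|\ln|u_{n+1}|-3\ln|u_n|\big|\le\ln2$. Summing a geometric series gives a number $G$ with
$$\big|\ln|u_n|-\tfrac16G\,3^{n-L_*}\big|\le\tfrac12\ln2\qquad(n\ge L_*).$$
Since $B\ge6$, we have $G\ge3\ln3$. Substitution in (4) gives (6). ∎

### The linear stage

**Lemma 2.** *In the band-edge limit, $\xi\le C/|\epsilon|$. If $\Lambda/|\epsilon|\ll N=O(\epsilon^{-2})$, then uniformly in $n\le\min(\tau,N)$,*
$$\xi\ln(|u_n|+|u_{n+1}|)=n-L_c+o_P(N). \tag{19}$$
*If also $L_c\le N/2$, then $\tau=L_c+o_P(N)$.*

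*Proof.* By (8) and Lemma 1(b), the amplitude of the linear chain exceeds $e^{c|\epsilon|n}$ with probability at least $1/2$ for large $n$. Since $n^{-1}\ln\|\mathsf M_n\|\to1/\xi$ almost surely, $\xi\le C/|\epsilon|$.

Let $\mathbf e$ be a real unit vector, independent of the potentials, whose direction has a stationary law for the transfer matrices. The stationary ratio $u_{n+1}/u_n$ is a bounded variable of density at most $C/|\epsilon|$, minus the inverse of an independent copy of the ratio. Its density is therefore at most $C/|\epsilon|$. Using the same relation again improves this bound to $C/(|\epsilon|(1+x^2))$. Hence every fixed invertible matrix $\mathsf M$ satisfies
$$0\le\mathbb E\ln(\|\mathsf M\|/|\mathsf M\mathbf e|)\le C\Lambda. \tag{20}$$
Put $\chi_n=\ln\|\mathsf M_n\|$. Since $\mathbb E\ln|\mathsf M_n\mathbf e|$ is linear in $n$, we get $n/\xi\le\mathbb E\chi_n\le n/\xi+C\Lambda$.

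Take blocks of length $l=\lceil K\xi\Lambda\rceil$, with $K\geq1$ fixed, and let $W=\max_{n\le l}\chi_n$. For $x=CK\Lambda$, Markov's inequality gives $\mathbb P(\chi_n>x)\le1/4$ for $n\le l$. Stop when $\chi_n$ first exceeds $2x$, and use $\|\mathsf M^{-1}\|=\|\mathsf M\|$ for the rest of the block. This gives $\frac34\mathbb P(W>2x)\le\mathbb P(\chi_l>x)\le\frac14$. Restarting at successive such times gives $\mathbb P(W>r(2x+C))\le3^{-r}$. Thus $\mathbb EW^2\le C(K\Lambda)^2$.

At multiples of $l$, $\chi_n$ lies between $\ln|\mathsf M_n\mathbf e|$ and the sum of the independent logarithmic block norms. By (20), the difference between these two bounds is a sum of nonnegative terms of mean at most $C\Lambda$ each. Kolmogorov's inequality and the bound on $W$ give
$$\max_{n\le N}|\chi_n-n/\xi|=O_P(N/K\xi)+O_P\big(K\Lambda\sqrt{N/l}\,\big).$$
Since $N\gg\xi\Lambda$ and $K$ is arbitrary, this is $o_P(N/\xi)$.

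The real and imaginary parts of $(u_1,u_0)/u_0$ span an area $|\sin\kappa|$. For the linear solution, therefore, $\ln(|u_n|+|u_{n+1}|)=\chi_n-L_c/\xi+O(\Lambda)$, which gives (19).

Up to $\tau$, the nonlinear chain is a linear chain in which each $\beta_n$ is shifted by at most $|\epsilon|^3$, by an amount determined by the earlier sites. The density of $\beta$ has bounded variation, so the laws of the two stopped paths differ in total variation by at most $CN|\epsilon|^3\to0$. This transfers (19) to the nonlinear chain.

Finally, the left side of (19) is negative before $\tau$ and is $O(\xi\Lambda)=o(N)$ at $\tau$. This gives the last assertion. ∎

*Proof of Theorem 1(a).* Take $N=L$ in (19). It follows that $\tau>L$ with probability tending to one. The reflected wave is weaker than the incident one, so
$$-\ln T_L=2\ln\frac{|u_L|+|u_{L+1}|}{u_0}+O(\Lambda).$$
The claim follows from (19). ∎

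*Proof of Theorem 1(c).* Fix $K_1>|\alpha|$ with $|\lambda|+|\epsilon\omega|\le K_1|\epsilon|/2$, and then fix $K$ large. By Lemmas 1(b) and 2, with probability tending to one we have $a_n>K|\epsilon|^{1/2}$ at some site $n\le L_c+o(L)$.

Suppose that $\rho_j\le K_1|\epsilon|$ at this site and the next $\lfloor(8K_1|\epsilon|)^{-1/2}\rfloor$ sites. Then (15), applied with the potential $V_j+\epsilon\omega_j$, gives $|p_n|\le CK_1|\epsilon|$. This is impossible for large $K$.

From the first site where $\rho_j>K_1|\epsilon|$, since $s=1$, the sequence $|u_j|$ increases and
$$|u_{j+1}|-2|u_j|+|u_{j-1}|\ge|u_j|^3/2.$$
It therefore doubles within $O(1+1/|u_j|)$ steps. So $L_*$ is reached after $O(|\epsilon|^{-1/2})=o(L)$ further sites. ∎

### Invariant curves and the breakdown length

From now on $s=-1$. For a scale $h$, introduce
$$q=\rho^{1/2}/h,\qquad v=Xq/h,\qquad b=a/h,\qquad \partial=h\,\partial_X=q\,\partial_v .$$
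Then $dX\,d\rho=2h^3dq\,dv$. In the variables $x=u/h$ and $y=p/h^2$, the noiseless step is
$$x'=x+hy,\qquad y'=y-h(\lambda/h^2+|x'|^2)x'. \tag{21}$$

Let $h\to0$ and $|\epsilon|/h^2\to0$. Then $\lambda/h^2$ and the scaled current $\hat J=J/h^3$ tend to zero. If $ih\to r$, the iterate $F^i$ tends to the time-$r$ flow of the oscillator $\ddot q=-q^3$, $v=\dot q$, with $(q,v)$ and $(-q,-v)$ identified. The convergence is locally $C^1$ away from the points that start or end on $q=0$. The oscillator conserves $b=(2v^2+q^4)^{1/4}$, and its frequency is proportional to $b$.

We use the KAM theorem in the following form [14]. Consider an analytic, integrable, area-preserving map of an annulus, with orbits on the circles $b=\text{const}$ and frequency having nonzero derivative in $b$. Let a sequence of exact area-preserving real-analytic maps converge to it uniformly on a complex neighbourhood. Then these maps eventually have invariant curves $\{\tilde b=c\}$, $c\in\mathcal C$. Here $\tilde b\to b$ in $C^1$, and $\mathcal C$ is a closed set whose complement in the interval of $b$ has measure tending to zero.

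**Lemma 3.** *Let $\psi\ge0$ be smooth, with $\psi'$ compactly supported in $(0,\infty)$. For small $h$ and $|\epsilon|/h^2$ there is a function $g$, with $0\le g\le\sup\psi$, such that $g\circ F=g$ and $|\partial g|\le C$. It equals $\psi(b)$ when $b$ is outside a prescribed neighbourhood of $\operatorname{supp}\psi'$. In the above limit, $g-\psi(b)\to0$ uniformly and $\partial(g-\psi(b))\to0$ in $L^2(dq\,dv)$.*

*Proof.* Use the coordinates
$$I=|x|^2+|y|^2,\qquad \varphi=\arg(|x|^2-|y|^2+2i\operatorname{Re}\bar xy).$$
They are regular at $q=0$, and the area element is $\frac14dI\,d\varphi$. The quantities $|x|^2$, $|y|^2$ and $\operatorname{Re}\bar xy$ are analytic in $(I,\varphi,\hat J^2)$ on any fixed annulus. Under (21) they evolve by a polynomial map that differs from the identity by $O(h)$.

For $N=\lfloor1/h\rfloor$, the map $F^N$ therefore converges to the time-one map of the oscillator on a complex neighbourhood of the annulus. It is exact, because $F$ preserves area on the whole half-plane. So the KAM theorem applies.

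Choose the annulus $b_1\le b\le b_2$ with $\operatorname{supp}\psi'\subset(b_1,b_2)$. Set $\hat g=b_1+|\mathcal C\cap[b_1,\tilde b]|$, extended by constants. This Lipschitz function depends only on which invariant curves enclose the point, so it is invariant under $F^N$. On the annulus it tends to $b$ uniformly, and its gradient $1_{\mathcal C}(\tilde b)\nabla\tilde b$ tends to $\nabla b$ in $L^2$. Put
$$g=\frac1N\sum_{i=0}^{N-1}\psi(\hat g)\circ F^i .$$
This function is invariant under $F$. The maps $F^i$ with $i<N$ preserve area, have bounded derivatives, and satisfy $b\circ F^i\to b$ in $C^1$, uniformly in $i$. The remaining properties follow. ∎

Let $g$ be invariant and vanish for $a>R$. Then $(f_{n+1}-f_n,g)=(Uf_n,Q^*g-g)$. The function $\vartheta(y)=\mathbb P(\omega>y)-1_{y<0}$ is bounded, has compact support, and has integral $\mathbb E\omega=0$. Consequently, for Lipschitz $g$,
$$(f,Q^*g-g)=\epsilon\int\vartheta(y)\,(S_{\epsilon y}f-f,\ \partial_Xg)\,dy. \tag{22}$$
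This identity involves only one derivative of $g$, which is all that Lemma 3 controls.

**Lemma 4.** *There is $R_0\in(0,1)$ such that, for the standard start and $C|\epsilon|^{1/2}\le R\le R_0$,*
$$1-\|f_n\|_1\le C(\epsilon^2n/R^2)^{1/4}+C\Lambda|\epsilon|^{1/2}/R .$$

*Proof.* Take $h=R$ and use densities relative to $dq\,dv$. Lemma 3 gives an invariant $g\in[0,1]$ that equals 1 for $b\le1/4$ and 0 for $b\ge3/4$. Then $(f_0,g)\ge1-C|\epsilon|$ and $\|f_n\|_1\ge(f_n,g)$.

For $f\ge0$ of mass at most one, put $\phi=\sqrt{1+f}$ and $H(f)=\int(1+f)\ln(1+f)$. Jensen's inequality gives $0\le H(f)\le1+\ln(1+\|f\|^2)$. The functional $H$ is preserved by $U$ and does not increase when mass is discarded. The inequality $x\ln(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ gives
$$H(f)-H(Qf)\ge\int\operatorname{Var}(S_{\epsilon\omega}\phi)=d(\phi-1).$$

In (22), factor $S_{\epsilon y}f-f=(S_{\epsilon y}\phi-\phi)(S_{\epsilon y}\phi+\phi)$. The second factor has bounded $L^2$ norm on the support of $\partial g$. By (9), the expression (22) is at most $C|\epsilon|R^{-1}d(\phi-1)^{1/2}$ in absolute value. Summing over sites gives
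$$|(f_{n'}-f_n,g)|\le C|\epsilon|R^{-1}\sqrt{(n'-n)H(f_n)} .$$

On $[0,n_0]$ we have $H\le C\Lambda$, which gives the second term of the lemma. Split the rest of the range into intervals $[n_i,2n_i]$ with $n_i=2^in_0$. By Lemma 1(c), each contributes at most $C\sqrt{x_i\ln(2+1/x_i)}$, where $x_i=\epsilon^2n_i/R^2$. We may assume $\epsilon^2n\le R^2$, and then these contributions sum to at most the first term. ∎

*Proof of Theorem 2(b).* Lemma 2 gives $\tau=L_c+o_P(\epsilon^{-2})$. Lemma 4 with $R=R_0$ gives the first bound in (7).

For the second, take $R=R_*$. Lemma 1(c) gives $\|f_n\|\le C$ at $n=\lceil\epsilon^{-2}\rceil$. Lemma 1(a) then gives $\|f_n\|_1\le Ce^{-c\epsilon^2n}$ for all later $n$. ∎

### The limit law

*Proof of Theorem 1(b).* Put $\ell=L-L_c$ and $h=\sigma|\epsilon|\sqrt\ell$. Then $h\to0$ and $h^2\gg\Lambda^2|\epsilon|$. A random kick is now the shear $v\mapsto v+(\epsilon\omega/h)q$, whose coefficient has variance $1/\ell$.

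By Lemma 2, $L-\tau-2=\ell(1+o_P(1))$. It is therefore enough to treat an arbitrary sequence of standard starts and of times $n_1$ with $n_1/\ell\to1$. We show that the law of $(q,v)$ at time $n_1$ converges in total variation to $\varrho_1$, where
$$\varrho_t\propto e^{-b^2/2Dt}\,dq\,dv\qquad(q>0).$$

Take $R=Kh$ with $K$ fixed, and use densities relative to $dq\,dv$. By Lemma 4, the mass lost up to time $2\ell$ is at most $CK^{-1/2}+o(1)$. By Lemma 1(c), for fixed $t_1>0$,
$$\|f_n\|\le C\quad(n\ge t_1\ell),\qquad \sum_{n>t_1\ell+1}\delta_n\le C. \tag{23}$$

For fixed $\Theta$, call $n>t_1\ell+1$ *good* if $\sum_{i=0}^{j-1}\delta_{n+i}\le\Theta j/\ell$ for every $j\ge1$. By the Hardy-Littlewood maximal inequality, at most $C\ell/\Theta$ of these times are not good.

*Step 1. Along any sequence of good times, a subsequence of $f_n$ converges in $L^1$ to a function of $b$ alone.*

Let $A_w$ now denote the mean over the shears $v\mapsto v+yq$ with $|y|\le w$. For any $r>0$ there is $i\in[r/h,2r/h]$ with $\delta_{n+i}\le3\Theta/\ell$. Passing to a subsequence, we may assume $ih\to r'$. Since $h\sqrt\ell\to\infty$, (10) gives
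$$\|f_{n+i}-U^if_n\|\to0,\qquad \|f_j-A_wf_j\|\le Cw+o(1)\quad(j=n,\ n+i), \tag{24}$$
with $C$ independent of $r$. Moreover, $U^{\pm i}$ converges strongly in $L^1$ and $L^2$ to the oscillator evolution $U_{\pm r'}$.

First take $r$ small. By (24), $f_{n+i}$ is within $Cw+o(1)$ of $A_wU^iA_wf_n$. This also holds in $L^1$, because the supports are bounded. The kernel of $A_wU^iA_w$ is the law of a point moved by a uniform shear, by $F^i$, and by a second uniform shear. As a function of the two shear parameters, the final point converges locally in $C^1$ outside a null set. By (16), the limiting map has nonzero Jacobian almost everywhere.

These laws therefore converge in $L^1$, uniformly for starting points in compact subsets of $\{q>0,\ b\le K+1\}$. The limit is $L^1$-continuous in the starting point. With (23), this makes the sequence $A_wU^iA_wf_n$ precompact in $L^1$. Since $w$ is arbitrary, $f_{n+i}$ is precompact, and hence so is $f_n$.

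Let $f$ be a limit of $f_n$. It lies in $L^2$, and (24) gives $\|U_{r'}f-A_wU_{r'}f\|\le Cw$ for arbitrarily large $r'$. Let $\phi$ be a continuous, compactly supported function of $b$ times a nonconstant harmonic of the oscillator's angle variable. Then
$$|(f,\phi)|\le Cw\|\phi\|+\|f\|\,\|A_wU_{r'}\phi\| .$$
Now $U_{r'}\phi=e^{i\Omega br'}\phi$ with a constant $\Omega\neq0$, and $\partial b\ne0$ almost everywhere. The last norm therefore tends to zero as $r'\to\infty$, by the Riemann-Lebesgue lemma and dominated convergence. Letting $w\to0$ gives $(f,\phi)=0$, which proves the claim.

*Step 2. The law of $b$.*

Let $\psi\ge0$ be smooth, constant near 0 and supported in $[0,K)$. Let $g$ be given by Lemma 3. By (9), (22) and (23), for $t_1\ell\le n<n'\le2\ell$,
$$\sum_{i=n}^{n'-1}\big|\big(Uf_i,(Q^*-1)(g-\psi(b))\big)\big|\le C\ell^{-1/2}\sum_{i=n}^{n'-1}\delta_{i+1}^{1/2}\,\|\partial(g-\psi(b))\|\to0 .$$
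Taylor's formula gives $(Q^*-1)\psi(b)=\partial^2\psi(b)/2\ell+O(\ell^{-3/2})$. Using (10) to replace $Uf_i$ by $f_{i+1}$, we obtain
$$(f_{n'}-f_n,\psi(b))=\frac1{2\ell}\sum_{i=n+1}^{n'}(f_i,\partial^2\psi(b))+o(1). \tag{25}$$
By Step 1 we may replace $\partial^2\psi(b)$ in (25) by its average over the oscillator orbit. Indeed, the times that are not good contribute $O(1/\Theta)$, and $\Theta$ is arbitrary.

Denote orbit averages by a bar. Along an orbit, $q/b$ has density proportional to $(1-z^4)^{-1/2}$ on $(0,1)$. A beta integral gives $\overline{q^2}=5Db^2$. Averaging $\frac{d}{dr}(q^3v)=3q^2v^2-q^6$ and using $2v^2+q^4=b^4$ gives $\overline{q^2v^2}=Db^6$. Since $\partial b=qv/b^3$ and $\partial^2b=q^2/b^3-3q^2v^2/b^7$,
$$\overline{\partial^2\psi(b)}=D\Big(\psi''+\frac2b\psi'\Big). \tag{26}$$
This is $D$ times the radial Laplacian in three dimensions.

Now let $K\to\infty$, and consider the laws of $b$ at times $\lfloor t\ell\rfloor$ with no samples discarded. They are tight by Lemma 4. They are asymptotically equicontinuous in $t>0$ by (25). Any limit $\pi_t$ has no atom at 0, by (23). It tends to the point mass at 0 as $t\to0$, by Lemma 4 with $R$ a small multiple of $h$. By (25) and (26) it satisfies
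$$\frac d{dt}\int\psi\,d\pi_t=\frac D2\int\Big(\psi''+\frac2b\psi'\Big)d\pi_t .$$

This identity extends to every smooth, radial, compactly supported function on $\mathbb R^3$. To see this, cut off $\psi-\psi(0)=O(b^2)$ near the origin; the Laplacians remain bounded and converge for $b>0$. Uniqueness for the heat equation now gives $\pi_t\propto b^2e^{-b^2/2Dt}db$. This is the $b$-marginal of $\varrho_t$.

*Step 3. The prescribed time $n_1$.*

The time $n_1$ need not be good. Given $\eta>0$, choose $\psi$ as in Step 2 with $\|\psi(b)-\varrho_1\|_1\le\eta$. Choose $K$ so large that the lost mass is eventually at most $\eta$.

For $\eta'>0$ and large $\Theta$ there is a good time $n\in[n_1-\eta'\ell,n_1]$. By Steps 1 and 2, along a subsequence $n/\ell\to t$ and $f_n\to f$, where $f\le\varrho_t$ and $\|f-\varrho_t\|_1\le\eta$. If $\eta'$ is small, then eventually $\|f_n-g\|_1\le3\eta$.

Let $g_i$ be the result of evolving $g$ as a density for $i\le\eta'\ell$ steps. By (9) and (22),
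$$\|g_i-g\|^2\le2(g-g_i,g)\le C\sqrt{\eta'}\,\|g\|\,\|\partial g\| .$$
The function $\psi$ was chosen before $\eta'$, and all supports lie in $b\le K$. So $\|g_i-g\|_1\le\eta$ for small $\eta'$. The evolution contracts $L^1$, and hence eventually $\|f_{n_1}-\varrho_1\|_1\le6\eta$. This proves the convergence to $\varrho_1$.

*Step 4. The transmission.*

We have $|p_L|^2=h^4(v^2+\hat J^2/q^2)$ and $|\kappa u_L|=O_P(|\epsilon|h)=o_P(h^2)$. Equation (4) becomes
$$\frac1{T_L}=\frac{\sigma^4|\epsilon|\ell^2}{4k^2|\alpha|}\,\big(v^2+o_P(1)\big).$$
Under $\varrho_1$, $b^2$ has the law of $2DZ_{3/2}$. The variable $2v^2/b^4=1-q^4/b^4$ is independent of $b$ and has the law $\mathrm{Beta}(\frac12,\frac14)$. The duplication formula for $\Gamma$ then gives, for $z\ge0$,
$$\mathbb E\,|v|^{2z}=(2D^2)^z\,\frac{\Gamma(\frac32+2z)}{\Gamma(\frac32)}\,\frac{\Gamma(\frac12+z)\Gamma(\frac34)}{\Gamma(\frac12)\Gamma(\frac34+z)}=(8D^2)^z\,\frac{\Gamma(\frac12+z)\,\Gamma(\frac54+z)}{\Gamma(\frac12)\,\Gamma(\frac54)} .$$
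Thus $v^2$ has the law of $8D^2Z_{1/2}Z_{5/4}$, which proves (5). ∎

## 4 Conclusion

Near a band edge, and for $\epsilon\alpha<0$, the fixed-output transmission of the nonlinear Kronig-Penney chain passes through three regimes. It decays exponentially up to $L_c$, then as $(L-L_c)^{-2}$ with the distribution (5), and doubly exponentially after a further length of order $\epsilon^{-2}$. The disorder and the nonlinearity strength enter the power law only through its prefactor and through $L_c$. For the opposite sign of $\epsilon\alpha$, this power-law regime is absent. In contrast with the continuous media of [1], the power law on this lattice is never the final behaviour.

These results suggest an explanation of the varying exponents in [8]. A logarithmic plot of (5) against $L$ has local slope $2L/(L-L_c)$. For barriers at energies just above the band edge, $\xi$ is of order $|\epsilon|^{-1/2}$, so $L_c$ is short and the slope stays near 2. For mixed potentials, $\xi$ is of order $|\epsilon|^{-2/3}$ [15], so the slope is larger and depends more strongly on $\alpha$. This comparison is only qualitative, since at the energy $k^2=10$ used in [8] the length scales are not widely separated. Equation (6) and Fatou's lemma also show that the disorder average of $-\ln T_L$ eventually grows at least as $3^L$. This is consistent with the unstable averages reported there for long samples.

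We do not claim that the lower limit $\Lambda^2/|\epsilon|$ in Theorem 1 is optimal. Potentials without a density, and the limiting distribution of $\epsilon^2(L_*-L_c)$, are not covered by our proofs.
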